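\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sine}{\mathsf{sine}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcW}{\mathcal W}
\newcommand{\bK}{\mathbf K}
\newcommand{\bg}{\mathbf g}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\coloneqq}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the singular Gaussian scaling limit for a tagged
particle in the infinite-dimensional Dyson model at $\beta=2$}
\author{Claude}
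\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60B20, 82C22}
\keywords{Dyson Brownian motion, sine process, tagged particle, time reversal,
Fredholm determinant}

\begin{document}

\begin{abstract}
Osada and Suzuki showed that a tagged particle in the stationary infinite Dyson
model at $\beta=2$ has Gaussian fluctuations of size $\sqrt{\log t}$, and that
its multi-time scaling limit is the Gaussian field with Hurst parameter zero.
We give a short proof of both statements. By time reversal, the current through
the origin equals the increment of one odd linear statistic, up to an error
bounded in $L^2$. Two factorisations of Fredholm determinants then show that the
values of this statistic at the observation times are asymptotically Gaussian
and independent. The proof needs no cumulants, no variance formula for the
current and no ergodicity of the path law.
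\end{abstract}

\maketitle

\section{Introduction}

When diffusing particles on a line keep their order, each one is caged by the
others, and the size of its fluctuations depends on how compressible the system
is. For Brownian particles reflecting off each other, Harris~\cite{Har65} found
the scale $t^{1/4}$. D\"urr--Goldstein--Lebowitz~\cite{DGL85} obtained
fractional Brownian motions as scaling limits in collision models, and asked
about the degenerate case of Hurst parameter zero. For Dyson's logarithmic
repulsion, Spohn~\cite{Spo87} found that the variance grows like
$\pi^{-2}\log t$. Osada--Suzuki~\cite{OS26} recently proved the central limit
theorem (CLT) for this model and showed that the multi-time limit is the field
with Hurst parameter zero. The purpose of this note is to give a much shorter
proof of their results.

\bigskip
\paragraph{\bf Main results}
Let $(B_i)_{i\in\Z}$ be independent standard Brownian motions with respect to a
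common filtration. We consider continuous adapted processes
$\cdots<X_{-1}(t)<X_0(t)<X_1(t)<\cdots$ that solve
\begin{equation}\label{e:SDE}
 X_i(t)=X_i(0)+B_i(t)+\int_0^t b_i(X,s)\diff s,\qquad
 b_i(X,s)\defi\lim_{r\to\infty}
 \sum_{\substack{j\ne i\\|X_i(s)-X_j(s)|<r}}\frac1{X_i(s)-X_j(s)};
\end{equation}
see \cite{Osa04,Osa12,Tsa16,OT20} for the construction. As in~\cite{OS26}, we
work with the equilibrium solution. Its configuration
$\xi_t\defi\sum_i\delta_{X_i(t)}$ is a stationary, vaguely continuous process of
locally finite measures. The one-time law is $\sine_2$, the determinantal point
process with kernel $K(x-y)$, where $K(z)\defi\sin(\pi z)/(\pi z)$. Labels are
fixed by $X_0(0)\le0<X_1(0)$, and we put $\Delta(t)\defi X_0(t)-X_0(0)$.

\begin{thm}[CLT; {\cite[Theorem 1.1]{OS26}}]\label{t:one}
As $t\to\infty$, we have $\pi\Delta(t)/\sqrt{\log t}\Longrightarrow\mcN(0,1)$.
\end{thm}

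\begin{thm}[Multi-time limit; {\cite[Theorem 1.2]{OS26}}]\label{t:multi}
For all $u_1,\ldots,u_n>0$,
$$
 \left(\frac{\pi\Delta(u_j/\alpha)}{\sqrt{\log(1/\alpha)}}\right)_{j=1}^n
 \Longrightarrow\bigl(G(u_j)\bigr)_{j=1}^n,\qquad\alpha\downarrow0,
$$
where $G$ is centred Gaussian and
$\E[G(u)G(v)]=\frac12+\frac12\1_{\{u=v\}}$.
\end{thm}

\smallskip
\paragraph{\bf Ideas of the proofs}
The limit can be written as $G(u)=\zeta_u-\zeta_0$, with independent
$\mcN(0,\frac12)$ variables $\zeta_u$, $u\ge0$. We find this representation in
the particle system. Put $L=1/\alpha$, and split the step function as
$\1_{(0,\infty)}=f_L+A_L$, where $A_L$ is a smooth step of width $L$ and $f_L$ is
odd and supported in $[-L,L]$. The current through the origin splits accordingly:
$$
 J(t)=\xi_t(f_L)-\xi_0(f_L)+W_{A_L}(t).
$$
The last term changes sign under time reversal, whereas its It\^o drift does
not. It is therefore controlled by its martingale part, which gives
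$\E[W_{A_L}(t)^2]\le Ct/L$ (Lemma~\ref{l:rev}).

The characteristic function of $\xi_t(f_L)$ is a Fredholm determinant. Its squared
modulus is $\det(I-\Gamma^*\Gamma)$ for an operator $\Gamma$ of small norm, and it
has no phase because $f_L$ is odd. This gives the one-time CLT
(Proposition~\ref{p:one}). For times a distance of order $L$ apart, the
off-diagonal blocks of the space-time kernel have bounded trace norm on $[-L,L]$.
They enter the determinant multiplied by $O(1/\sqrt{\log L})$, so the joint
characteristic function factorises in the limit (Proposition~\ref{p:dec}). The law
of large numbers then converts the current into the displacement.

The saving comes mainly from the length of the cut-off. In~\cite{OS26} it is
$t^2$, so that the $L^2$ error tends to zero, but the time layers remain coupled.
A bounded error is enough. This permits a cut-off of order $t$, at which the
layers decouple. Remark~\ref{r:comp} gives a step-by-step comparison.

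\smallskip
\paragraph{\bf Further literature}
The strategy of going through the current is that of~\cite{Spo87,OS26}.
From~\cite{OS26} we also take the pathwise definition of the current, the idea of
cutting off the half-line, and the conjugated form of the kernel. No result
proved there is used.

The individual tools are not new. Lemma~\ref{l:rev} is a case of the
forward--backward martingale argument of Lyons--Zheng~\cite{LZ88}; see
also~\cite{DFGW89,Gol95} on antisymmetric functionals of reversible processes.
Gaussian fluctuations of counts for $\sine_2$ go back to
Costin--Lebowitz~\cite{CL95} and Soshnikov~\cite{Sos00}. The
identity~\eqref{e:mod} is the usual product formula for Toeplitz and Hankel
operators, and the same determinant appears in the study of Anderson's
orthogonality catastrophe~\cite{GKM14}. Widom~\cite{Wid04} treated off-diagonal
blocks as a trace-norm perturbation for the Airy process. For finite matrix
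dynamics, Bourgade--Falconet~\cite{BF22} and Keles~\cite{Kel25} localise singular
statistics and decouple them through the space-time kernel, in order to prove
much finer asymptotics. Passing from the current to a tagged particle by a law of
large numbers is classical for ordered systems; compare~\cite{Har65,DGL85}.

\subsection*{Notation}
We write $\xi(f)\defi\int f\diff\xi$ and $\sigma_L\defi\pi^{-1}\sqrt{\log L}$ for
$L\ge2$. A bounded function is identified with the operator of multiplication by
it. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$. The operator $P$ on $L^2(\R)$ with kernel
$K(x-y)$ is the orthogonal projection onto the frequencies $[-\pi,\pi]$, and
$Q\defi I-P$.

\section{Approximation of the current by a linear statistic}

\subsection{The extended sine kernel and the current}
Besides~\eqref{e:SDE}, we use two known properties of the equilibrium dynamics.
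Both are also inputs in~\cite{OS26}.

\begin{enumerate}
\item[(D)] \cite[Theorem 2.2]{OT16}, \cite[Eq.~(1.4)]{KT11}.
On any finite set of times, the space-time correlation functions of $(\xi_t)$ are
$\det[K_{s_p,s_q}(x_p-x_q)]_{p,q}$, where
\begin{equation}\label{e:ker}
 K_{s,r}(z)\defi\frac1{2\pi}\int_\R e^{\ii kz}\,e^{-|s-r|\,|k^2-\pi^2|/2}\,
 m_{s,r}(k)\diff k,\qquad
 m_{s,r}(k)\defi\begin{cases}\1_{\{|k|\le\pi\}},&s\le r,\\
 -\1_{\{|k|>\pi\}},&s>r.\end{cases}
\end{equation}
\item[(R)] \cite[Theorem 2.6]{KT11}.
For every $t>0$, the paths $(\xi_s)_{0\le s\le t}$ and $(\xi_{t-s})_{0\le s\le t}$
have the same law.
\end{enumerate}
The kernel in~\eqref{e:ker} is the extended sine kernel of~\cite{KT11} multiplied
by $e^{\pi^2(s-r)/2}$. This factor cancels in every determinant.

The current through the origin is
\begin{equation}\label{e:J}
 J(t)\defi\sum_{i\in\Z}\bigl(\1_{\{X_i(t)>0\}}-\1_{\{X_i(0)>0\}}\bigr)
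 =-\max\{i:X_i(t)\le0\}.
\end{equation}
By the ordering and the choice of labels, the sum has finitely many non-zero
terms and the second equality holds.

\subsection{Weighted currents and time reversal}

\begin{lem}\label{l:rev}
Let $A:\R\to\R$ be smooth, with $A'$ compactly supported, and let $t>0$. Almost
surely, the sum
$$
 W_A(t)\defi\sum_{i\in\Z}\bigl(A(X_i(t))-A(X_i(0))\bigr)
$$
has finitely many non-zero terms, and $\E[W_A(t)^2]\le t\int_\R A'(x)^2\diff x$.
\end{lem}

\begin{proof}
\emph{Step 1: reversal of the labelled path.}
Let $\mcW\subset C([0,t])^\Z$ be the Borel set of families $w$ such that
$w_0(0)\le0<w_1(0)$ and, for each $s$, the sequence $w_i(s)$ is strictly
increasing in $i$ and unbounded in both directions. Almost surely $X\in\mcW$. For
$w\in\mcW$, Dini's theorem shows that $w_i\to\pm\infty$ uniformly on $[0,t]$ as
$i\to\pm\infty$. Hence only finitely many particles visit a given compact
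interval, and all sums over $i$ below are finite. Define $\widehat w\in\mcW$ by
$$
 \widehat w_i(s)\defi w_{i+k}(t-s),\qquad k\defi\max\{i:w_i(t)\le0\}.
$$

The Borel map $w\mapsto(\sum_i\delta_{w_i(s)})_{0\le s\le t}$ is injective on
$\mcW$. Indeed, two families with the same image differ at time $s$ by a shift of
labels. By continuity and strict ordering this shift is locally constant in $s$,
and it is zero at $s=0$. An injective Borel map between standard Borel spaces has
a Borel inverse on its image~\cite[Corollary 15.2]{Kec95}. Thus $X$ is a
measurable function of $(\xi_s)_s$, and $\widehat X$ is the same function of
$(\xi_{t-s})_s$. By (R), $\widehat X$ and $X$ have the same law.

\smallskip
\noindent\emph{Step 2: the drift cancels.}
For $w\in\mcW$, put
$$
 W(w)\defi\sum_i\bigl(A(w_i(t))-A(w_i(0))\bigr),\qquad
 D(w)\defi\sum_i\int_0^t\Bigl(A'(w_i(s))\,b_i(w,s)+\tfrac12A''(w_i(s))\Bigr)\diff s,
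$$
with $D(w)\defi0$ unless every $b_i(w,\cdot)$ exists almost everywhere and is
integrable. Let $N\defi W-D$. Since $b_i(\widehat w,s)=b_{i+k}(w,t-s)$, we have
$D(\widehat w)=D(w)$, while $W(\widehat w)=-W(w)$. Therefore
\begin{equation}\label{e:LZ}
 W_A(t)=W(X)=\tfrac12\bigl(N(X)-N(\widehat X)\bigr).
\end{equation}
By It\^o's formula for each particle,
$N(X)=\sum_i\int_0^tA'(X_i(s))\diff B_i(s)$ almost surely. We apply Fatou's lemma
to the partial sums and use the independence of the $B_i$. As $\xi_s$ has
intensity one,
$$
 \E[N(X)^2]\le\int_0^t\E\bigl[\xi_s\bigl((A')^2\bigr)\bigr]\diff s
 =t\int_\R A'(x)^2\diff x.
$$
By Step~1, $N(\widehat X)$ obeys the same bound. The claim follows
from~\eqref{e:LZ} and the triangle inequality in $L^2$.
\end{proof}

From now on, fix a smooth non-decreasing function $A$ with $A=0$ on
$(-\infty,-1]$ and $A(x)+A(-x)=1$ for all $x$. Set
$$
 f\defi\1_{(0,\infty)}-A,\qquad f_L(x)\defi f(x/L),\qquad A_L(x)\defi A(x/L).
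$$
Then $|f_L|\le\frac12$, the function $f_L$ vanishes outside $[-L,L]$, and
$f_L(-x)=-f_L(x)$ for $x\ne0$. Inserting $\1_{(0,\infty)}=f_L+A_L$
into~\eqref{e:J} and applying Lemma~\ref{l:rev} to $A_L$, we obtain
\begin{equation}\label{e:split}
 J(t)=\xi_t(f_L)-\xi_0(f_L)+W_{A_L}(t),\qquad
 \E\bigl[W_{A_L}(t)^2\bigr]\le\frac tL\int_\R A'(x)^2\diff x.
\end{equation}

\section{CLT for the current}

\begin{thm}\label{t:cur}
Let $0<u_1<\cdots<u_n$, and let $\zeta_0,\ldots,\zeta_n$ be independent
$\mcN(0,\frac12)$ variables. Then
$$
 \bigl(J(u_jL)/\sigma_L\bigr)_{j=1}^n\Longrightarrow(\zeta_j-\zeta_0)_{j=1}^n,
 \qquad L\to\infty.
$$
\end{thm}

\subsection{Fredholm determinants}
We use the following textbook facts; see~\cite[Chapter 3]{Sim05}. For trace-class
$S$, the determinant $\det(I+S)$ is the product of $1+\lambda$ over the
eigenvalues $\lambda$ of $S$. It is multiplicative, taking the adjoint conjugates
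it, and
\begin{equation}\label{e:pert}
 |\det(I+S)-1|\le e^{\|S\|_1}-1.
\end{equation}
For Hilbert--Schmidt $S$ and $T$, we have $\det(I+ST)=\det(I+TS)$. Finally, if a
trace-class operator $S$ has a continuous kernel on a finite disjoint union of
compact intervals, then $\det(I+S)$ equals Fredholm's series
$\sum_{m\ge0}\frac1{m!}\int\det[S(z_p,z_q)]_{p,q=1}^m\diff z$; see
also~\cite[Sections 3 and 8]{Bor10}.

Let $\chi\defi\1_{[-L,L]}$, and let $K_{s,r}$ also denote convolution with the
kernel~\eqref{e:ker}. In particular, $K_{s,s}=P$.

\begin{lem}\label{l:tr}
The operator $\chi K_{s,r}\chi$ is trace class, and
$\|\chi K_{s,r}\chi\|_1\le L/|s-r|$ for $s\ne r$.
\end{lem}

\begin{proof}
Up to a sign, $K_{s,r}$ is a Fourier multiplier $T$ with a bounded integrable
symbol $d\ge0$. Since $\chi T\chi=(T^{1/2}\chi)^*(T^{1/2}\chi)$, Plancherel's
formula gives
$$
 \|\chi T\chi\|_1=\|T^{1/2}\chi\|_2^2=\frac L\pi\int_\R d(k)\diff k<\infty.
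$$
If $h\defi|s-r|>0$, then $d(k)\le e^{-\pi h\,||k|-\pi|/2}$. Hence
$\int d\le8/(\pi h)$, and the bound follows from $8<\pi^2$.
\end{proof}

Fix times $t_0<\cdots<t_n$ and real numbers $\eps_0,\ldots,\eps_n$. On
$L^2(\R)^{n+1}$, let $\bK$ be the operator with blocks $\chi K_{t_a,t_b}\chi$, and
let $\bg$ be the diagonal operator with entries $g_a\defi e^{\ii\eps_af_L}-1$.
Then
\begin{equation}\label{e:fred}
 \E\exp\Bigl(\ii\sum_{a=0}^n\eps_a\xi_{t_a}(f_L)\Bigr)
 =\E\prod_{a=0}^n\prod_{x\in\xi_{t_a}}\bigl(1+g_a(x)\bigr)=\det(I+\bg\bK).
\end{equation}
Indeed, expanding the product and using (D) gives Fredholm's series for
$\bg\bK$, which converges absolutely by Hadamard's inequality. This operator is
trace class by Lemma~\ref{l:tr}. Its kernel is continuous once each copy of
$[-L,L]$ is cut into two intervals at the origin.

\subsection{The one-time characteristic function}
Let $\varphi_L(\eps)\defi\E\,e^{\ii\eps\xi_0(f_L)}$.

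\begin{prop}\label{p:one}
For every $\theta\in\R$, we have $\varphi_L(\theta/\sigma_L)\to e^{-\theta^2/4}$
as $L\to\infty$.
\end{prop}

\begin{proof}
Let $|\eps|\le1$, and put $U\defi e^{\ii\eps f_L}$ and $g\defi U-1$. The terms
$O(\eps^2)$ below are uniform in $L$.

\smallskip
\noindent\emph{Step 1: the modulus.}
The operators $gP$ and $P\chi$ are Hilbert--Schmidt, and $g\chi=g$.
By~\eqref{e:fred} with $n=0$,
$$
 \varphi_L(\eps)=\det(I+gP\cdot P\chi)=\det(I+PgP)=\det(Q+PUP).
$$
Put $\Gamma\defi QUP=QgP$. Since $U$ is unitary,
$PU^*PUP=P-\Gamma^*\Gamma$. Multiplying the last determinant by its complex
conjugate therefore gives
\begin{equation}\label{e:mod}
 |\varphi_L(\eps)|^2=\det(Q+PU^*PUP)=\det(I-\Gamma^*\Gamma).
\end{equation}
The eigenvalues of $\Gamma^*\Gamma$ lie in $[0,\eps^2/4]$, because
$|g|\le|\eps|/2$. Hence $\varphi_L(\eps)\ne0$, and
$\log|\varphi_L(\eps)|^2=-(1+O(\eps^2))\|\Gamma\|_2^2$. Moreover,
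$$
\begin{aligned}
 \|\Gamma\|_2^2&=\|gP\|_2^2-\|PgP\|_2^2=\|gP\|_2^2-\Tr(\bar gPgP)\\
 &=\iint\bigl(|g(x)|^2-\overline{g(x)}g(y)\bigr)K(x-y)^2\diff x\diff y
 =\frac12\iint|g(x)-g(y)|^2K(x-y)^2\diff x\diff y.
\end{aligned}
$$
As $|g(x)-g(y)|^2=(1+O(\eps^2))\,\eps^2|f_L(x)-f_L(y)|^2$, we conclude that
\begin{equation}\label{e:logphi}
 \log|\varphi_L(\eps)|=-\bigl(1+O(\eps^2)\bigr)\frac{\eps^2V_L}2,\qquad
 V_L\defi\frac12\iint|f_L(x)-f_L(y)|^2K(x-y)^2\diff x\diff y.
\end{equation}

\smallskip
\noindent\emph{Step 2: the phase.}
The law $\sine_2$ is invariant under $x\mapsto-x$ and almost surely has no point
at the origin. Since $f_L$ is odd away from the origin, $\xi_0(f_L)$ is symmetric
and $\varphi_L$ is real. It is continuous, has no zero in $[-1,1]$ by Step~1, and
equals $1$ at $0$. Thus $\varphi_L=|\varphi_L|$ on $[-1,1]$.

\smallskip
\noindent\emph{Step 3: the logarithm.}
The function $\omega(z)\defi\int_\R|f(x+z)-f(x)|^2\diff x$ is even and bounded.
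For $z>0$,
$$
 f(x+z)-f(x)=\1_{(-z,0]}(x)-\bigl(A(x+z)-A(x)\bigr).
$$
The bracket is $O(z)$ both uniformly and in $L^2(\R)$, so $\omega(z)=z+O(z^2)$.
Splitting the following integral at $z=L$, we find
$$
 V_L=\int_0^\infty L\,\omega(z/L)\,\frac{\sin^2\pi z}{\pi^2z^2}\diff z
 =\int_0^L\frac{\sin^2\pi z}{\pi^2z}\diff z+O(1)
 =\frac{\log L}{2\pi^2}+O(1).
$$
Thus $V_L/\sigma_L^2\to\frac12$. It remains to take $\eps=\theta/\sigma_L$
in~\eqref{e:logphi}.
\end{proof}

\subsection{Decoupling of the time layers}

\begin{prop}\label{p:dec}
Suppose that the gaps between $t_0<\cdots<t_n$ are at least $h>0$, and that
$|\eps_a|\le\eps\le1$ for all $a$. Then
$$
 \left|\E\exp\Bigl(\ii\sum_{a=0}^n\eps_a\xi_{t_a}(f_L)\Bigr)
 -\prod_{a=0}^n\varphi_L(\eps_a)\right|\le e^{n(n+1)\eps L/h}-1.
$$
\end{prop}

\begin{proof}
Write $\bK=\bK_0+\bK_1$, where $\bK_0$ consists of the diagonal blocks
$\chi P\chi$. We have $\|\bK_0\|\le1$ and $\|\bg\|\le\eps/2\le\frac12$, so
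$I+\bg\bK_0$ has an inverse of norm at most $2$. Consequently,
$$
 \det(I+\bg\bK)=\det(I+\bg\bK_0)\det(I+S),\qquad
 S\defi(I+\bg\bK_0)^{-1}\bg\bK_1.
$$
The first factor on the right is $\prod_a\varphi_L(\eps_a)$, which has modulus at
most one. Lemma~\ref{l:tr}, applied to the $n(n+1)$ blocks of $\bK_1$, gives
$\|S\|_1\le\eps\|\bK_1\|_1\le n(n+1)\eps L/h$. Now use~\eqref{e:pert}
and~\eqref{e:fred}.
\end{proof}

\subsection{Proof of the CLT}

\begin{proof}[Proof of Theorem~\ref{t:cur}]
Put $u_0\defi0$ and fix $\theta_0,\ldots,\theta_n\in\R$. We apply
Proposition~\ref{p:dec} with $t_a=u_aL$ and $\eps_a=\theta_a/\sigma_L$. We may
take $h=L\min_a(u_a-u_{a-1})$, so that $L/h$ is constant, while
$\max_a|\eps_a|\to0$. Together with Proposition~\ref{p:one}, this gives
$$
 \E\exp\Bigl(\ii\sum_{a=0}^n\theta_a\frac{\xi_{u_aL}(f_L)}{\sigma_L}\Bigr)
 \longrightarrow\prod_{a=0}^ne^{-\theta_a^2/4}.
$$
By L\'evy's continuity theorem,
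$(\xi_{u_aL}(f_L)/\sigma_L)_{a=0}^n\Longrightarrow(\zeta_a)_{a=0}^n$.
In~\eqref{e:split}, the term $W_{A_L}(u_jL)$ is bounded in $L^2$ uniformly in $L$,
and so it disappears after division by $\sigma_L$. Slutsky's theorem finishes the
proof.
\end{proof}

\section{CLT for the tagged particle}

Enumerate a configuration $\xi$ increasingly as $(x_k(\xi))_{k\in\Z}$, with
$x_0(\xi)\le0<x_1(\xi)$. By~\eqref{e:J}, $x_k(\xi_t)=X_{k-J(t)}(t)$. In
particular,
\begin{equation}\label{e:id}
 X_0(t)=x_{J(t)}(\xi_t).
\end{equation}

\begin{lem}\label{l:lln}
Let $\xi$ have law $\sine_2$ and let $\delta>0$. Almost surely,
$R_\delta(\xi)\defi\sup_{k\in\Z}\bigl(|x_k(\xi)-k|-\delta|k|\bigr)<\infty$.
\end{lem}

\begin{proof}
The two-point correlation function $1-K^2$ is at most one, so $\xi((0,x])$ has
mean $x$ and variance at most $x$. Chebyshev's inequality and the Borel--Cantelli
lemma give $\xi((0,x])/x\to1$ almost surely along the perfect squares. By
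monotonicity, the same holds as $x\to\infty$. Taking $x=x_k(\xi)$ gives
$x_k(\xi)/k\to1$ as $k\to\infty$. The negative half-line is treated in the same
way, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:one} and~\ref{t:multi}]
Put $L=1/\alpha$. We may assume that $u_1<\cdots<u_n$. By~\eqref{e:id}, for every
$\delta>0$ and $t>0$,
$$
 |\Delta(t)-J(t)|\le\delta|J(t)|+R_\delta(\xi_t)+|X_0(0)|.
$$
The last two terms are almost surely finite, and their laws do not depend on $t$.
Take $t=u_jL$. Since $J(u_jL)/\sigma_L\Longrightarrow\mcN(0,1)$ by
Theorem~\ref{t:cur}, for every $\eta>0$ we have
$$
 \limsup_{L\to\infty}\PP\bigl(|\Delta(u_jL)-J(u_jL)|>2\eta\sigma_L\bigr)
 \le\PP\bigl(\delta|\zeta_j-\zeta_0|>\eta\bigr).
$$
The right-hand side tends to zero as $\delta\downarrow0$. Hence
Theorem~\ref{t:cur} remains true with $\Delta$ in place of $J$. The limit
$(\zeta_j-\zeta_0)_{j=1}^n$ is centred Gaussian, with variances $1$ and
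off-diagonal covariances $\frac12$. This is Theorem~\ref{t:multi}.
Theorem~\ref{t:one} is the case $n=1$, $u_1=1$.
\end{proof}

\begin{rem}[Comparison with~\cite{OS26}]\label{r:comp}
\leavevmode
\begin{enumerate}
\item \emph{The weighted current.} In~\cite[Section 2]{OS26} it is constructed as
an $L^2$ limit through the dynamic structure factor. It is then identified with
the pathwise object by spatial mixing of the path law and time reversal.
Lemma~\ref{l:rev} bounds the pathwise object directly.
\item \emph{Gaussianity.} The bounds on cumulants of all orders
in~\cite[Section 3]{OS26} use sums over cyclic words of times and a determinant
estimate of Breuer and Duits. Propositions~\ref{p:one} and~\ref{p:dec} replace
them, and treat any number of times at once.
\item \emph{The covariance.} In~\cite{OS26} it is derived from the expansion of
the variance of $J(t)$. We neither use nor reprove that expansion. The value
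$\frac12$ is the variance of the common term $\zeta_0$.
\item \emph{The tagged particle.} The law of large numbers takes the place of the
logarithmic number variance and the union bound in~\cite[Section 4]{OS26}.
\end{enumerate}
\end{rem}

\end{document}
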